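\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\A{{\mathcal A}}
\def\E{{\mathcal E}}
\def\eps{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Recurrence without nearby periodic orbits for mildly dissipative maps of H\'enon type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every recurrent point of an interval map is a limit of periodic points. Crovisier and Pujals proved that mildly dissipative diffeomorphisms of the disc have this property on the support of every invariant measure, and left open what happens on the rest of the recurrent set. We show that the property can fail there. For every small $b\neq0$ we construct a $C^\infty$ function $h_b$ such that $(x,y)\mapsto(h_b(x)-by,x)$ is mildly dissipative and has an open set containing a segment of recurrent points but no periodic point. The functions $h_b$ converge in $C^\infty$ as $b\to0$, and an open set of orbits accumulates on these recurrent points. The construction shares a feature with the tree models of Boro\'nski and \v Stimac: collapsing stable segments turns a return map into a one-dimensional map, and we arrange for this map to be an adding machine. We also show that the resulting attractors are not natural extensions of maps on any metric tree.
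\end{abstract}

\section{Introduction}\label{sec:intro}

Whether recurrence is always accompanied by periodic motion is one of the oldest questions in dynamics. Recall that a point is \emph{recurrent} if it belongs to its own $\omega$-limit set. In 1967, Pugh \cite{Pu} showed that a recurrent orbit can be closed by a $C^1$-small perturbation. On the interval no perturbation is needed: the periodic points of a continuous map are dense in its recurrent set, by the work of Young \cite{Y} from 1979 and of Coven and Hedlund \cite{CH} from 1980. The diffeomorphisms closest to interval maps are
$$f_{h,b}:(x,y)\mapsto(h(x)-by,\,x),$$
where $h:\R\to\R$ is smooth and the Jacobian $b\ne0$ is small. We call them maps of \emph{H\'enon type}. For quadratic $h$ they form the H\'enon family \cite{H}.

In 1980, Katok \cite{K} proved that the support of a hyperbolic measure lies in the closure of the periodic points. In 2018, Crovisier and Pujals \cite{CP} removed the hyperbolicity assumption for \emph{mildly dissipative} diffeomorphisms of the disc. These are the area-contracting maps whose stable manifolds separate the disc. The class contains the H\'enon maps with $|b|<1/4$ on a trapping disc, and the maps of H\'enon type with small Jacobian. Dujardin \cite{D} obtained a related result for complex H\'enon maps, and the zero entropy case is described in \cite{CPT}. Crovisier and Pujals point out in \cite[Section 1]{CP} what is missing for a general closing lemma in their class: one has to pass, at least generically, from the supports of measures to the whole recurrent set. They return to the density of periodic points in the problem list \cite{List}. To our knowledge, it has remained unknown whether the theorem of Young and Coven--Hedlund simply holds for all mildly dissipative maps.

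The one-dimensional structure of these maps is obtained in \cite{CP} by collapsing arcs of stable manifolds to points. Boro\'nski and \v Stimac \cite{BS} showed that for Lozi-like attractors, and for H\'enon attractors with Wang--Young parameters, no information is lost in this way. The quotient is a metric tree, and the map on the attractor is the natural extension of the map on the tree. Their key step is that no continuum in the attractor runs along the collapsed arcs. They also showed that the folds force the tree to branch densely, so that it is far from an interval. This matters here. The theorem of Young and Coven--Hedlund holds on metric trees with countably many endpoints \cite{MS}, but Kato \cite{Ka} showed that it fails on the Gehman dendrite.

In this paper we make the folds flat, so that arcs of the attractor do run along stable directions. A return map then becomes the product of the identity on these arcs with a one-dimensional map on the space of arcs, and we are able to prescribe the latter. This answers the question above in the negative.

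\begin{theorem}\label{thm:main}
There are constants $K,b_0>0$, a function $h_*\in C^\infty(\R)$, and functions $h_b\in C^\infty(\R)$, $0<|b|<b_0$, with $h_b\to h_*$ in the $C^\infty$ topology as $b\to0$, such that $f=f_{h_b,b}$ has the following properties.
\begin{enumerate}[(1)]
\item $f$ maps $D=[-K,K]\times[-K-1,K+1]$ into its interior and is mildly dissipative on $D$.
\item There is an open set $V\subset D$ which contains a line segment of recurrent points of $f$, and contains no periodic point of $f$.
\end{enumerate}
\end{theorem}

Thus the theorem of Crovisier and Pujals cannot be extended to the recurrent set. This is so even for $C^\infty$ maps with constant Jacobian, of either orientation, and arbitrarily close to a fixed interval map. By their theorem, $V$ has measure zero for every invariant probability measure. Nevertheless, the recurrence in $V$ is seen from an open set of initial conditions.

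\begin{theorem}\label{thm:open}
For the maps of Theorem \ref{thm:main} there is a nonempty open set $O\subset D$ such that the $\omega$-limit set of every point of $O$ contains a recurrent point lying in $V$.
\end{theorem}

We also show that the conjugacy theorem of \cite{BS} does not extend to all mildly dissipative maps, whichever tree one tries.

\begin{theorem}\label{thm:tree}
Let $f$ be as in Theorem \ref{thm:main} and let $\Lambda=\bigcap_{n\ge0}f^n(D)$. Then $f|_\Lambda$ is not conjugate to the natural extension of any continuous map of a metric tree.
\end{theorem}

We describe the dynamics as a machine with two stacks, stored in the digits of the two coordinates. The idea of realizing such machines by affine maps of rectangles is due to Moore \cite{Mo}, and counters were used to exclude periodic configurations of Turing machines in \cite{BCN}. Two further difficulties arise in our setting. First, contraction of area forces the machine to write many more letters than it reads, which pushes its memory ever deeper and works against recurrence. We overcome this by renewing the top digit of the counter in every cycle. Second, the affine pieces have to be joined into a map of the whole disc, and the joins create many new periodic orbits. We place the joins so that an orbit which uses one of them leaves a mark on a stack. The mark prevents it from returning periodically to $V$.

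Our functions $h_b$ are constant on some intervals, and this is essential. The examples therefore do not decide the question for polynomial $h$, nor for generic maps; see Section \ref{sec:remarks}.

The paper is organized as follows. In Section \ref{sec:prelim} we introduce coordinates adapted to the affine and the flat pieces of $h$, and prove a uniform criterion for mild dissipation. In Section \ref{sec:model} we build the maps, compute the one-dimensional return map, and prove Theorem \ref{thm:open}. In Section \ref{sec:per} we study periodic orbits and complete the proof of Theorem \ref{thm:main}. Section \ref{sec:top} contains the proof of Theorem \ref{thm:tree}.

\section{Preliminaries on maps of H\'enon type}\label{sec:prelim}

Let $f=f_{h,b}$. We write the orbit of a point $z$ as $f^n(z)=(x_n,x_{n-1})$, so that
$$x_{n+1}=h(x_n)-bx_{n-1}.$$
Suppose that $b=\lambda\sigma$ with $\lambda>|\sigma|$. For $\eps=\pm1$ we use the linear coordinates
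$$a_\eps(x,y)=x-\eps\sigma y,\qquad p_\eps(x,y)=x-\eps\lambda y.$$
Direct substitution gives the following lemma.

\begin{lem}\label{lem:coord}
Let $z=(x,y)$ and $c\in\R$.
\begin{enumerate}[(1)]
\item If $h(x)=\eps(\lambda+\sigma)x+c$, then
$$a_\eps(f(z))=\eps\lambda\,a_\eps(z)+c,\qquad p_\eps(f(z))=\eps\sigma\,p_\eps(z)+c.$$
\item If $h(x)=c$, then
$$p_{-\eps}(f(z))=\eps\lambda\,a_\eps(z)+c,\qquad a_{-\eps}(f(z))=\eps\sigma\,p_\eps(z)+c.$$
\end{enumerate}
\end{lem}

So a flat piece of $h$ maps the unstable lines of the branches of one sign exactly onto the stable lines of the branches of the other sign.

\begin{df}(\cite{CP}, \cite{CPT})
An embedding $f:D\to\Int D$ of a disc, of class $C^2$ and with $|\det Df|<1$, is \emph{mildly dissipative} if the following holds. For every ergodic measure $\mu$ not supported on a hyperbolic sink, and for $\mu$-almost every $z$, the component of $W^s(z)\cap D$ containing $z$ separates $D$.
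\end{df}

Here $W^s(z)$ is the set of points whose orbits converge exponentially to the orbit of $z$. By the stable manifold theorem \cite{R}, for almost every $z$ it is an injectively immersed line, equal to the union of the preimages of the local stable manifolds along the orbit.

For a fixed one-dimensional map, mild dissipation at small Jacobian is proved in \cite[Theorem 2]{CP}. Our function $h$ will depend on $b$, so we need a uniform version, and we include a proof.

\begin{prop}\label{prop:mild}
For all $C,K\ge1$ there is $b_0>0$ with the following property. Let $h\in C^2(\R)$ satisfy $|h|\le K-1$ and $|h'|,|h''|\le C$, and let $0<|b|<b_0$. Then $f=f_{h,b}$ maps $D=[-K,K]\times[-K-1,K+1]$ into its interior, all periodic points of $f$ lie in $D$, and $f$ is mildly dissipative on $D$.
\end{prop}

\begin{proof}
If $|b|(K+1)<1$, then $f(D)\subset\Int D$, and a periodic orbit satisfies $\max|x_n|\le(K-1)/(1-|b|)\le K$.

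Let $\mu$ be ergodic and not supported on a hyperbolic sink. Its larger Lyapunov exponent is nonnegative, so the smaller one is at most $\log|b|$. Hence along the orbit of a typical point $z$ the equation
\begin{equation}\label{eq:lin}
S_{n+1}=h'(x_n)S_n-bS_{n-1}
\end{equation}
has a nonzero solution with $|S_n|(2|b|)^{-n}\to0$. This sequence attains its maximum over $n\ge-1$. Replacing $z$ by a forward iterate and rescaling, we may assume that
$$S_{-1}=1,\qquad |S_n|\le(2|b|)^{n+1}\quad(n\ge0).$$
Let $U$ solve (\ref{eq:lin}) with $U_{-1}=0$ and $U_0=1$. Then $|U_n|\le L^n$ with $L=C+1$, and $U_{n+1}S_n-U_nS_{n+1}=b^{n+1}$. It follows that
$$\Gamma(n,j)=-b^{-j-1}U_{\min(n,j)}S_{\max(n,j)}$$
is a Green function for (\ref{eq:lin}) which vanishes at $n=-1$. Put $E_j(\delta)=h(x_j+\delta_j)-h(x_j)-h'(x_j)\delta_j$. If a sequence $\delta$ satisfies
\begin{equation}\label{eq:fix}
\delta_n=\eta S_n+\sum_{j\ge0}\Gamma(n,j)E_j(\delta)\qquad(n\ge0),
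\end{equation}
and $\delta_{-1}=\eta$, then $(x_n+\delta_n)$ is an orbit of $f$.

Let $\omega=1/(8CL)$, and assume that $|b|\le\omega^2$ and $2|b|\le\omega/(4K+6)$. Consider the unit ball of the norm $\|\delta\|=\sup_{n\ge0}\omega^{-n-1}|\delta_n|$. On this ball $|E_j(\delta)-E_j(\delta')|\le C\omega^{2j+2}\|\delta-\delta'\|$. We have $|\Gamma(n,j)|\le L^n2^{j+1}$ for $j\ge n$, and $|\Gamma(n,j)|\le L^j2^{n+1}|b|^{n-j}$ for $j<n$. Therefore
$$C\sum_{j\ge0}|\Gamma(n,j)|\,\omega^{2j+2}\le C(n+2)L^n(2\omega^2)^{n+1}\le C(4L\omega^2)^{n+1}\le\tfrac12\omega^{n+1}.$$
For $|\eta|\le2K+3$ we also have $\|\eta S\|\le1/2$. So the right-hand side of (\ref{eq:fix}) is a contraction of the unit ball. Its fixed point $\delta(\eta)$ depends continuously on $\eta$, and $\delta(0)=0$.

The arc $\{(x_0+\delta_0(\eta),x_{-1}+\eta):|\eta|\le2K+3\}$ passes through $z$ and is contracted uniformly and exponentially, so it is an arc of $W^s(z)$. Both of its endpoints lie outside $D$. Thus both branches of $W^s(z)$ leave $D$. Since $f(D)\subset D$, the same holds for the preimages of $z$, and in particular for the point we started with.
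\end{proof}

\section{Reduction to a one-dimensional model}\label{sec:model}

\subsection{Building the maps}

For small $b\ne0$ choose the integer $k$ for which $\lambda=|b|^{-1/(2k-1)}$ is closest to $10^4$. Put
$$\sigma=b/\lambda,\qquad N=\lambda^2,\qquad m=18,\qquad K=2\cdot10^{140}.$$
Then $|\sigma|=N^{-k}$. As $b\to0$ we have $\lambda\to10^4$ and $k\to\infty$. We always assume that $|b|$ is small enough. The symbol $o(1)$ denotes a quantity that tends to $0$ with $b$, uniformly on $D$. Such a quantity remains negligible after multiplication by $N$.

We use the alphabet $\A=\{-1,0,1,2,3,4\}$. The letters $-1,0,1$ are \emph{blanks}. The letters $2$ and $3$ are \emph{bits}, and they stand for the binary digits one and zero, respectively. The letter $4$ is the \emph{end mark}. Bits and the end mark are \emph{control letters}. For a word $w=i_1\dots i_n$ let
$$[w]=\sum_{j=1}^n i_jN^{1-j},\qquad g_w(t)=[w]+N^{-n}t.$$
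We use $[w]$ also for infinite words. Note that $g_{ww'}=g_w\circ g_{w'}$. If $|t|\le40$ and $w$ is nonempty, then $g_w(t)$ lies within $40/N$ of the first letter of $w$, and so $|g_w(t)|\le5$. We think of $g_w(t)$ as a stack holding the word $w$ on top of the remainder $t$.

There are three \emph{states} $F,G,H$, with signs and centers
$$\eps_F=1,\quad\eps_G=\eps_H=-1,\qquad\beta_F=-300,\quad\beta_G=-200,\quad\beta_H=-100.$$
There are sixteen \emph{rules} $e=(s,i)$, listed in the table. Each has a target state $s'$ and a two-letter suffix. The four rules that change the sign of the state are called \emph{flips}, and each flip carries a letter $v_e$.

\begin{center}
\begin{tabular}{c|c|c|c|c}
state $s$ & letter $i$ & target $s'$ & suffix & $v_e$\\ \hline
$F$ & each blank & $F$ & $00$ & \\
$F$ & $2$ & $F$ & $20$ & \\
$F$ & $3$ & $G$ & $00$ & $0$\\
$F$ & $4$ & $G$ & $40$ & $0$\\ \hline
$G$ & each blank & $G$ & $00$ & \\
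$G$ & $2$ & $H$ & $20$ & \\
$G$ & $3$ & $F$ & $03$ & $2$\\ \hline
$H$ & each blank & $H$ & $00$ & \\
$H$ & $2$ & $H$ & $30$ & \\
$H$ & $3$ & $F$ & $03$ & $3$
\end{tabular}
\end{center}

Number the rules by distinct integers $n_e\in\{3,\dots,18\}$. Let $w_e$ be the word of length $m$ that ends with the suffix of $e$, has the letter $\pm1$ in position $19-n_e$, and has zeros elsewhere. For a rule $e=(s,i)$ with target $s'$ put
$$(\alpha_e,\gamma_e)=\begin{cases}(\beta_{s'},\ N^m[w_e])&\text{if $e$ is not a flip,}\\ (N^m[w_e],\ \beta_{s'}+v_e)&\text{if $e$ is a flip,}\end{cases}$$
and
$$\xi_e=\beta_s+i,\qquad\zeta_e=\eps_s(\alpha_e-\gamma_e)/\lambda.$$
We choose the sign of the letter $\pm1$ in $w_e$ so that $\zeta_e>0$. Then
\begin{equation}\label{eq:zeta}
|\lambda\zeta_e-N^{n_e}|\le5N^2 .
\end{equation}

Each rule gets a bump of the graph near $\xi_e<0$ and another near $\zeta_e>0$. Define
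\begin{align*}
M_e&=\{|x-\xi_e|\le30/N\},& M'_e&=\{0.1\le|x-\xi_e|\le0.2\},\\
A_e&=\{\lambda|x-\zeta_e|\le20\},& A'_e&=\{0.4\,\zeta_e\le|x-\zeta_e|\le0.6\,\zeta_e\}.
\end{align*}
Let $A''_e=\{20<\lambda|x-\zeta_e|<21\}$ if $e$ is a flip, and $A''_e=\emptyset$ otherwise. Choose a $C^\infty$ function $\bar h$, depending smoothly on $\lambda$, such that for every rule $e=(s,i)$, with $\eps=\eps_s$:
\begin{enumerate}[(h1)]
\item $\bar h(x)=\zeta_e+\eps\lambda(x-\xi_e)$ on $M_e$;
\item $29\le\lambda|\bar h-\zeta_e|\le31$ between $M_e$ and $M'_e$;
\item $0\le\bar h\le\zeta_e+1$ on $M'_e$;
\item on $A_e$ we have $\bar h(x)=\beta_{s'}+\eps\lambda(x-\zeta_e)$ if $e$ is not a flip, and $\bar h(x)=\beta_{s'}+v_e$ if $e$ is a flip;
\item $|\bar h-\beta_{s'}|\le30$ between $A_e$ and $A'_e$, and $|\bar h-\beta_{s'}|\ge10$ there outside $A''_e$;
\item $\beta_{s'}-30\le\bar h\le0$ on $A'_e$;
\item $\bar h=0$ at all points not covered by (h1)--(h6) for some rule.
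\end{enumerate}
The thirty-two bumps have disjoint supports, by (\ref{eq:zeta}), so such a function exists. We let $h_*$ be $\bar h$ for $\lambda=10^4$.

For each rule let $c_1,c_2$ be the solution of
\begin{equation}\label{eq:c}
\eps\lambda c_1+c_2=\alpha_e-N\xi_e,\qquad\eps\sigma c_1+c_2=\gamma_e.
\end{equation}
Then $c_1=\zeta_e-\eps\lambda\xi_e+o(1)$ and $c_2=\gamma_e+o(1)$. Hence, by adding to $\bar h$ a function which is $o(1)$ in $C^\infty$ and is supported very near $\bigcup_e(M_e\cup A_e)$, we obtain $h=h_b$ with
$$h(x)=\eps(\lambda+\sigma)x+c_1\ \text{ on }M_e,$$
$$h(x)=\begin{cases}\eps(\lambda+\sigma)x+c_2&\text{on $A_e$, if $e$ is not a flip,}\\ c_2&\text{on $A_e$, if $e$ is a flip.}\end{cases}$$
Clearly $h_b\to h_*$ in $C^\infty$, and $|h_b|\le K-1$. From now on $f=f_{h_b,b}$. Proposition \ref{prop:mild} gives part (1) of Theorem \ref{thm:main}. For orbits in $D$ we have
\begin{equation}\label{eq:approx}
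x_{n+1}=\bar h(x_n)+o(1).
\end{equation}

We say that an orbit in $D$ is \emph{absorbed} if $|x_n|\le1$ for all large $n$. Such an orbit converges to the sink $(0,0)$. We call a number \emph{live} if it belongs to one of the sets $M_e,M'_e,A_e,A'_e,A''_e$.

\begin{lem}\label{lem:live}
If some $x_n$ is not live, then the orbit is absorbed. Along an orbit that is not absorbed, $x_n$ lies alternately in $\bigcup_e(M_e\cup M'_e)$ and in $\bigcup_e(A_e\cup A'_e\cup A''_e)$.
\end{lem}

\begin{proof}
We use (\ref{eq:approx}). The region of (h2) is sent into the region of (h5), outside $A''_e$. That region is sent to points at distance between $9$ and $31$ from a center $\beta_{s'}$, where $\bar h=0$. The region of (h7) is sent into $[-1,1]$, on which $h=0$. This proves the first claim. The second holds because $\bar h\ge0$ on the first union and $\bar h\le0$ on the second.
\end{proof}

\subsection{Configurations and regular blocks}

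A point $z=(x,y)\in D$ with $|x-\beta_s|<50$ has the \emph{configuration} $(s,t,r)$, where
$$t=a_{\eps_s}(z)-\beta_s=x-\beta_s+o(1),\qquad r=N^{-m}p_{\eps_s}(z).$$
The configuration determines the point. We call $t$ the \emph{active} and $r$ the \emph{passive} value. The \emph{first stack} is the active value in state $F$, and the passive value in states $G$ and $H$. The \emph{second stack} is the other value. The open set in Theorem \ref{thm:main} is
$$V=\{z\in\Int D:\ z\text{ has state $G$ or $H$, and }t=g_3(u)\text{ with }|u|<1\}.$$

The two iterations leading from $z$ to $f^2(z)$ form the \emph{block} of $z$. The block is \emph{regular of type $e$} if $x_0\in M_e$ and $x_1\in A_e$. We will also need the set of \emph{terminal values}
$$\E=\{\tau:\ |\tau|\le40,\text{ and }35/N\le\dist(\tau,\A)\le0.09\text{ or }\dist(\tau,\A)\ge0.21\}.$$

\begin{lem}\label{lem:block}
Let $z$ have the configuration $(s,t,r)$. If $t\in\E$, then $x_0$ is not live. Suppose now that $t=g_i(\rho)$, where $|\rho|\le40$ and $e=(s,i)$ is a rule.
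\begin{enumerate}[(1)]
\item If $|\rho|\le19$, then the block of $z$ is regular. If the block is regular, then its type is $e$ and $|\rho|\le21$.
\item If $e$ is not a flip, then the block is regular or the orbit is absorbed.
\item If the block is regular, then $f^2(z)$ has the configuration
\begin{align*}
&\big(s',\ \rho,\ g_{w_e0^{2k-m}}(r)\big)&&\text{if $e$ is not a flip,}\\
&\big(s',\ g_{v_e0^{2k-m-1}}(r),\ g_{w_e}(\rho)\big)&&\text{if $e$ is a flip.}
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
The first claim follows from $x_0=\beta_s+t+o(1)$. Next, $N(x_0-\xi_e)=\rho+o(1)$. If $x_0\in M_e$, then $\eps\lambda(x_1-\zeta_e)=\rho+o(1)$ by (h1), where $\eps=\eps_s$. This gives (1). It also gives (2): if $x_0$ is live then $x_0\in M_e$, and if $x_1$ is live too then $x_1\in A_e$, because $A''_e=\emptyset$.

For (3) we apply Lemma \ref{lem:coord} twice, starting from $a=\xi_e+\rho/N$ and $p=N^mr$. By (\ref{eq:c}), the coordinates of $f^2(z)$ are
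$$Na+\eps\lambda c_1+c_2=\alpha_e+\rho,\qquad\sigma^2p+\eps\sigma c_1+c_2=\gamma_e+N^{m-2k}r.$$
These are $(a_\eps,p_\eps)$ if $e$ is not a flip, and $(p_{-\eps},a_{-\eps})$ if $e$ is a flip. It remains to insert the values of $\alpha_e$ and $\gamma_e$.
\end{proof}

In words, a regular block removes the top letter of the active stack. If it is not a flip, it pushes $w_e0^{2k-m}$ on the passive stack. A flip pushes $w_e$ on the active stack, pushes $v_e0^{2k-m-1}$ on the passive stack, and exchanges their roles.

\subsection{The return map on the space of segments}

\begin{lem}\label{lem:cycle}
Let $z\in D$ have the configuration $(F,g_{wc}(\rho),g_{d3}(u))$. Here $w=i_1\dots i_n$ consists of blanks and of $\ell\ge0$ letters $2$, the letter $c$ is $3$ or $4$, the word $d$ consists of blanks, and $|u|<1$. Assume that $|\rho|\le19$, or more generally that the block which reads $c$ is regular.

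Then all blocks are regular up to and including the first flip $e$ with target $F$. This flip starts at a point of $V$ and leads to the configuration $(F,g_{w'}(\rho),g_{w_e}(u))$, where
\begin{equation}\label{eq:R}
w'=v_e0^{2k-m-1}\,B\,\Theta_1\cdots\Theta_n\,B'\,w_{(F,c)} .
\end{equation}
Moreover:
\begin{enumerate}[(1)]
\item $e=(G,3)$ and $v_e=2$ if $\ell=0$, while $e=(H,3)$ and $v_e=3$ if $\ell>0$;
\item $B$ and $B'$ consist of blanks, $B$ depends only on $d$ and $e$, and $B'$ is a fixed word;
\item $\Theta_j$ depends only on $i_j$ and on whether $2$ occurs in $i_{j+1}\dots i_n$;
\item the control letters of $wc$ and $w'$ are related by
\begin{equation}\label{eq:add}
2^\ell3\mapsto3^\ell2,\qquad2^\ell4\mapsto3^\ell24,
\end{equation}
where exponents denote repetition. If $i_j=2$, then $\Theta_j$ contains exactly one control letter, and otherwise it contains none.
\end{enumerate}
\end{lem}

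\begin{proof}
We apply Lemma \ref{lem:block} repeatedly. Whenever a letter other than $c$ is read, the remainder below it has absolute value at most $5$, so the block is regular.

In state $F$ the word $w$ is read. Each letter $i_j$ pushes $\varphi(i_j)=w_{(F,i_j)}0^{2k-m}$ on the second stack. This word contains one letter $2$ if $i_j=2$, and all its other letters are blanks. Then the flip $(F,c)$ leads to state $G$. At this moment the first stack holds $w_{(F,c)}$ above $\rho$, and the second holds
$$0^{2k-m}\,\varphi(i_n)\cdots\varphi(i_1)\,d\,3$$
above $u$.

Now this word is read. The state is $G$ until a letter $2$ has been read, and it is $H$ afterwards. Reading $0^{2k-m}$, $\varphi(i_j)$ and $d$ pushes on the first stack words that we call $B'$, $\Theta_j$ and $B$. By the table, the first letter $2$ to be read produces one letter $2$, each later one produces one letter $3$, and all other letters produced are blanks. Finally the active value is $g_3(u)$. The point is then in $V$, and the flip $e$ gives (\ref{eq:R}).
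\end{proof}

We call this piece of orbit a \emph{cycle}, and $\ell$ its \emph{carry}. The rule (\ref{eq:add}) is the addition of one to a binary number written with its least significant digit first.

Let $W=wcw''$ be a finite or infinite word that begins with a bit, with $w$ and $c$ as in Lemma \ref{lem:cycle}. Let $e(W)=(G,3)$ if $W$ begins with $2$, and $e(W)=(H,3)$ if $W$ begins with $3$. Define
$$R(W)=w'w'',$$
where $w'$ is given by (\ref{eq:R}) with $d3=w_{e(W)}$. For $|u|<1$ and $|\rho|<1$ consider the points
\begin{align*}
z(W,\rho,u)&=\big(F,\ g_W(\rho),\ g_{w_{e(W)}}(u)\big)&&\text{if $W$ is finite,}\\
z(W,u)&=\big(F,\ [W],\ g_{w_{e(W)}}(u)\big)&&\text{if $W$ is infinite.}
\end{align*}
Solving for $(x,y)$ gives $|x-\beta_F|<6$ and $|y-\zeta_{e(W)}|<1$, so these points lie in $\Int D$. By Lemma \ref{lem:cycle}, one cycle acts by
\begin{equation}\label{eq:product}
z(W,\rho,u)\mapsto z(R(W),\rho,u),\qquad z(W,u)\mapsto z(R(W),u).
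\end{equation}
When $u$ varies, these points describe segments in the stable direction of state $F$. Thus the return map is the identity along the segments, and collapsing them leaves the one-dimensional map $R$.

Let $W_0=34$ and $W_{n+1}=R(W_n)$. By (\ref{eq:add}), the control letters of $W_n$ are the binary digits of $n$ followed by the end mark. Denote by $W|_j$ the prefix of a word $W$ that ends with its $j$th bit; $W|_0$ is the empty word. The blanks between the bits multiply in every cycle, but the next lemma shows that those near the top are renewed.

\begin{lem}\label{lem:prefix}
For every $j\ge0$ there is $\nu_j$ such that $W_n|_j=W_{n'}|_j$ whenever $n,n'\ge\nu_j$ and $n\equiv n'\pmod{2^j}$.
\end{lem}

\begin{proof}
We first make two observations, for $n,n'\ge2^{j+1}$ with $W_n|_j=W_{n'}|_j$.

(A) \emph{If $n\equiv-1\pmod{2^j}$ and $n\equiv n'\pmod{2^{j+1}}$, then $W_{n+1}|_{j+1}=W_{n'+1}|_{j+1}$.}

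For $j=0$ this prefix is the letter $v_e$, which is determined by the parity of $n$. For $j\ge1$ the carry satisfies $\ell\ge j$, so $W_n|_j=i_1\dots i_q$ is a prefix of $w$, and $i_q=2$. The word $v_e0^{2k-m-1}B\Theta_1\cdots\Theta_q$ contains $j+1$ bits. By Lemma \ref{lem:cycle}, it is determined by $i_1\dots i_q$ and by whether $\ell>j$. The latter depends only on $n$ modulo $2^{j+1}$.

(B) \emph{We have $W_{n+1}|_j=W_{n'+1}|_j$.}

Let $j\ge1$. The equality of the prefixes gives $n\equiv n'\pmod{2^j}$. If $\ell\ge j-1$, apply (A) with $j-1$ in place of $j$. Otherwise $wc$ is a prefix of $W_n|_j$ and $c=3$. Then $R$ replaces $wc$ by a word that depends only on $wc$ and has the same number of bits.

Now we argue by induction, with $\nu_0=0$ and $\nu_{j+1}=\max(\nu_j,2^{j+1})+2^j$. Let $n,n'\ge\nu_{j+1}$ be congruent modulo $2^{j+1}$. Choose $q\in\{1,\dots,2^j\}$ with $n-q\equiv-1\pmod{2^j}$. By induction $W_{n-q}|_j=W_{n'-q}|_j$. Apply (A) once, and then apply (B) $q-1$ times to the prefixes with $j+1$ bits.
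\end{proof}

By Lemma \ref{lem:prefix}, for every $n\ge0$ the limit
$$W^{(n)}=\lim_{i\to\infty}W_{2^i+n}$$
exists. It is an infinite word whose control letters are the binary digits of $n$ followed by infinitely many letters $3$. The map $R$ changes only the prefix up to the first $3$, so $R(W^{(n)})=W^{(n+1)}$. Lemma \ref{lem:prefix} also gives $W^{(2^j)}|_j=W^{(0)}|_j$. Therefore
\begin{equation}\label{eq:rec}
z(W^{(2^j)},u)\to z(W^{(0)},u)\quad\text{as }j\to\infty,\text{ uniformly in }u .
\end{equation}

\begin{prop}\label{prop:rec}
For $|u|<1$ the point $z(W^{(0)},u)$ is recurrent. The set $V$ contains a line segment of recurrent points.
\end{prop}

\begin{proof}
The first claim follows from (\ref{eq:product}) and (\ref{eq:rec}). During the first cycle all these points pass through the same regular blocks, on which $f^2$ is affine. So the segment they form is mapped onto a segment in $V$. Iterates of recurrent points are recurrent.
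\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:open}]
The set $O=\{z(W_0,\rho,u):|\rho|<1,\ |u|<1\}$ is open. By (\ref{eq:product}), the orbit of $z(W_0,\rho,u)$ contains the points $z(W_{2^i},\rho,u)$, which converge to $z(W^{(0)},u)$. Hence its $\omega$-limit set contains the orbit of this recurrent point, and that orbit meets $V$.
\end{proof}

\section{Periodic orbits}\label{sec:per}

In this section we show that $V$ contains no periodic point. A periodic orbit through $V$ is not absorbed. By Lemma \ref{lem:live} it splits into blocks, each starting with $x_0\in\bigcup_e(M_e\cup M'_e)$. We call a block \emph{irregular} if it is not regular.

\subsection{Orbits made of regular blocks}

\begin{lem}\label{lem:regular}
Every periodic orbit through $V$ contains an irregular block.
\end{lem}

\begin{proof}
A real number $t$ has at most one representation $t=g_i(\rho)$ with $i\in\A$ and $|\rho|\le21$. Repeating this with $\rho$ for as long as possible, we obtain a finite or infinite word, the \emph{expansion} of $t$. If $|\rho|\le21$, then the expansion of $g_w(\rho)$ is $w$ followed by the expansion of $\rho$.

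Suppose that all blocks of the orbit are regular. The block of a point of $V$ is a flip, and it leads to a configuration $(F,t,g_{d3}(u))$ with $|u|<1$ and $d$ a word of blanks. The orbit must leave state $F$ again. So $t=g_{wc}(\rho)$, with $w$ and $c$ as in Lemma \ref{lem:cycle} and $|\rho|\le21$. By that lemma and induction, the orbit is a concatenation of cycles. Each of them acts by (\ref{eq:add}) on the control letters in the expansion of the first stack.

Let $\ell$ be the largest carry of these cycles. After a cycle with carry $\ell$, the control letters begin with $3^\ell2$. Cycles with smaller carry keep the first $\ell$ control letters bits, and they do not change the next one. But a cycle with carry $\ell$ requires that letter to be $3$ or $4$. So no such cycle occurs again, contrary to periodicity.
\end{proof}

\subsection{The marks left by irregular blocks}

\begin{df}\label{df:marks}
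Consider a configuration. All words below are finite and may be empty.
\begin{enumerate}[(1)]
\item The first stack is \emph{sealed} if it equals $g_w(\tau)$, where $\tau\in\E$ and $w$ does not end with $3$ or $4$.
\item The second stack is \emph{blocked} if, for some word $w$ over $\{-1,0,1,2\}$, it equals $g_w(\tau)$ with $\tau\in\E$, or $g_{w3}(u)$ with $2\le|u|\le40$.
\item The second stack is \emph{clear} if it equals $g_{w3}(u)$, where $w$ is a word over $\{-1,0,1,2\}$ and $|u|<1$.
\end{enumerate}
\end{df}

At a point of $V$ the second stack is clear, with $w$ empty. It is not blocked, since it lies within $1/N$ of the letter $3$, whereas a blocked value is at distance at least $2/N$ from $3$.

\begin{lem}\label{lem:keep}
Each of the three properties in Definition \ref{df:marks} is preserved by regular blocks.
\end{lem}

\begin{proof}
We use Lemma \ref{lem:block}. Let the first stack be sealed. If it is passive, the block pushes on it a word ending with $0$, so it remains sealed. If it is active, then $w$ is nonempty, since otherwise $x_0$ would not be live. The block removes the first letter of $w$. If the block is a flip, that letter is $3$ or $4$, so it is not the last letter of $w$. Hence pushing $w_e$ afterwards does not change the last letter. In all cases the stack remains sealed.

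Let the second stack be blocked or clear. In state $F$ the block pushes on it a word over $\{-1,0,1,2\}$. In states $G$ and $H$, if $w$ is nonempty, the block is not a flip and removes the first letter of $w$. If $w$ is empty, then the stack is not a terminal value, so it equals $g_3(u)$. The block is then a flip $e$, which replaces $g_3(u)$ by $g_{w_e}(u)$. Here $w_e$ consists of blanks followed by $3$, and $u$ is unchanged.
\end{proof}

\begin{lem}\label{lem:safe}
If the first stack is sealed and the second is clear, then the block is regular or the orbit is absorbed.
\end{lem}

\begin{proof}
In states $G$ and $H$ the active value is $g_i(\rho)$ with $i\le3$ and $|\rho|\le5$, so the block is regular. In state $F$ the active value is $g_w(\tau)$ with $\tau\in\E$. If $w$ has at least two letters, the block is regular for the same reason. If $w$ has one letter, its rule is not a flip, and Lemma \ref{lem:block}(2) applies. If $w$ is empty, the orbit is absorbed.
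\end{proof}

The positions of the sets $M'_e$, $A'_e$ and $A''_e$ were chosen for the next lemma.

\begin{lem}\label{lem:mark}
Let the orbit of $z$ not be absorbed, let $x_0\in\bigcup_e(M_e\cup M'_e)$, and let the block of $z$ be irregular. Then at $f^2(z)$ the first stack is sealed or the second stack is blocked.
\end{lem}

\begin{proof}
By Lemma \ref{lem:live}, $x_1$ and $x_2$ are live, and $x_2-\beta_{s''}\in[-1.2,4.2]$ for the state $s''$ of $f^2(z)$. If $x_0\in M_e$, then $\lambda|x_1-\zeta_e|\le31$, so $x_1\in A_e\cup A''_e$. Hence there are three cases.

{\bf Case 1.} $x_1\in A'_e$ for some rule $e$. The passive value at $f^2(z)$ is $r=N^{-m}(x_2\pm\lambda x_1)$. Put $\tau=N^{m-n_e}r$. By (\ref{eq:zeta}) and the definition of $A'_e$,
$$|\tau|\in[0.39,0.61]\cup[1.39,1.61].$$
So $\tau\in\E$ and $r=g_{0^{m-n_e}}(\tau)$. If $r$ is the first stack, it is sealed. If it is the second, it is blocked.

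{\bf Case 2.} $x_1\in A''_e$ for some flip $e=(s,i)$. Let $\eps=\eps_s$ and $\rho_0=\eps\lambda(x_1-\zeta_e)$, so that $20<|\rho_0|<21$. By (h5), $s''$ is the target $s'$ of $e$, and its sign is $-\eps$. Since $\eps\lambda\zeta_e=N^m[w_e]-\beta_{s'}-v_e$, the passive value at $f^2(z)$ is
$$r=N^{-m}(x_2+\eps\lambda x_1)=g_{w_e}(\tau),\qquad\tau=\rho_0+x_2-\beta_{s'}-v_e .$$
We have $15\le|\tau|\le26$, and so $\tau\in\E$. If $s=F$, then $r$ is the first stack and $w_e$ ends with $0$, so the first stack is sealed. Otherwise $r$ is the second stack and $w_e$ consists of blanks followed by $3$, so the second stack is blocked.

{\bf Case 3.} $x_0\in M'_{e'}$ and $x_1\in A_e$ for some rules $e'$ and $e=(s,i)$. By (h4), $s''$ is the target $s'$ of $e$. Let $\eps=\eps_s$, and let $c_1,c_2$ be the constants (\ref{eq:c}) of the rule $e$. Put
$$\delta=p_\eps(f(z))-c_1=(x_1-\zeta_e)-\eps\lambda(x_0-\xi_e)+o(1).$$
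We have $|x_1-\zeta_e|\le20/\lambda$ and $0.1\le|x_0-\xi_e|\le206$. Hence
$$35/N\le0.09/\lambda\le|\delta|/N\le207/\lambda\le0.09,$$
and both numbers $\pm\delta/N$ are terminal. By Lemma \ref{lem:coord} and (\ref{eq:c}), one coordinate of $f^2(z)$ equals
$$\eps\sigma\,p_\eps(f(z))+c_2=\gamma_e+\eps\sigma\delta=\gamma_e+N^{1-k}\tau,\qquad\text{where }\tau=\pm\delta/N\in\E.$$
If $e$ is not a flip, this coordinate is $p_\eps$, and the passive value is $g_{w_e0^{k-1}}(\tau)$. If $e$ is a flip, it is $a_{-\eps}$, and the active value is $g_{v_e0^{k-2}}(\tau)$.

If $s=F$, then in both situations this value is the second stack, and its word is over $\{-1,0,1,2\}$. So the second stack is blocked. If $s\ne F$, then in both situations it is the first stack, and its word ends with $0$. So the first stack is sealed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) was proved in Section \ref{sec:model}, and $V$ contains a segment of recurrent points by Proposition \ref{prop:rec}.

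Suppose that $z\in V$ is periodic. By Lemma \ref{lem:regular}, its orbit contains an irregular block. Consider the last irregular block that precedes $z$. By Lemma \ref{lem:mark}, at the end of that block the first stack is sealed or the second is blocked. By Lemma \ref{lem:keep}, the same holds at $z$. Since $z\in V$, its second stack is clear and not blocked. So its first stack is sealed.

The orbit of $z$ is not absorbed. By Lemmas \ref{lem:safe} and \ref{lem:keep} and induction, all blocks that follow $z$ are regular. Since $z$ is periodic, this contradicts Lemma \ref{lem:regular}.
\end{proof}

\subsection{Remarks}\label{sec:remarks}

The proof depends on the coordinate $u$ being preserved exactly by a cycle. It is this that keeps the orbits of Case 2 away from $V$. The exact preservation of $u$, like the exact exchange of the stacks, comes from the flat pieces of $h$ and from the resonance $|\sigma|=N^{-k}$. We have no reason to expect the examples to survive perturbation.

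Two questions therefore remain open. Are periodic points dense in the recurrent set of $f_{h,b}$ when $h$ is a polynomial, and in particular for the H\'enon family? Are they dense for a $C^r$-generic mildly dissipative diffeomorphism with $r>1$, as asked in \cite{CP}? Theorem \ref{thm:main} shows that a positive answer to either question must use the additional hypothesis. Smoothness, mild dissipation, the H\'enon form of the map and smallness of the Jacobian are together not enough.

\section{More on topology of the attractors}\label{sec:top}

A \emph{metric tree}, or dendrite, is a locally connected continuum containing no simple closed curve. For a continuous map $\phi:\T\to\T$, the \emph{natural extension} is the shift $(t_0,t_1,\dots)\mapsto(\phi(t_0),t_0,t_1,\dots)$ on the space of sequences with $t_j=\phi(t_{j+1})$. Two sequences that share a coordinate have forward asymptotic orbits. This observation is used in \cite{BS} to show that tree models of H\'enon and Lozi attractors must branch densely. For our maps it excludes all trees.

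\begin{proof}[Proof of Theorem \ref{thm:tree}]
Let $I=\{z(W^{(0)},u):|u|\le1/2\}$. The points of $I$ are recurrent, so $I\subset\Lambda$. All of them have the same sequence of states $s_0,s_1,\dots$ at the times $0,2,4,\dots$. This sequence contains $G$ infinitely often. It also contains arbitrarily long runs of $F$, because the carries are unbounded. Hence it is not eventually periodic. Let $2q_j$ be the duration of the first $2^j$ cycles. By (\ref{eq:product}) and (\ref{eq:rec}), $f^{2q_j}$ converges to the identity uniformly on $I$.

Suppose that $f|_\Lambda$ is conjugate to the natural extension of a map of a metric tree $\T$. The coordinates separate points, so some coordinate $\pi:\Lambda\to\T$ is not constant on $I$. Choose two distinct points of $\pi(I)$, and a point $t$ in the interior of the arc that joins them. They lie in different components of $\T\setminus\{t\}$, and these components are open. For large $j$, both connected sets $\pi(I)$ and $\pi(f^{2q_j}(I))$ meet these two components, so both contain $t$.

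Thus a point of $I$ and a point of $f^{2q_j}(I)$ have forward asymptotic orbits. At even times these orbits satisfy $|x-\beta_s|<6$, where $s$ is the current state. Therefore $s_n=s_{n+q_j}$ for all large $n$, a contradiction.
\end{proof}

\end{document}
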